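# The Reliability–Complexity Tradeoff in Source-Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the error exponent of almost-lossless source-channel coding depends on decoding complexity for two families of decoders: dynamic programs, such as the Viterbi algorithm on any trellis or tree, and sequential decoders with a bounded list. We prove a converse for arbitrary codes over any discrete memoryless source and channel. Multi-class codes built from variable-rate convolutional codes meet it whenever the relevant rates exceed the critical rate. In channel coding, under that condition, the optimal exponent at rate $R$ costs exactly $2^{n(R-R_2)+o(n)}$, where $R_2$ is the rate at which the exponent doubles. For symmetric channels, a much wider family of decoders also needs exponential complexity.

## I. Introduction

Separate source and channel codes suffice for reliable transmission [1], but joint codes have a larger error exponent. Gallager [2, Prob. 5.16] and Csiszár [3] gave achievable joint exponents, and Csiszár's is optimal when its dominant rate exceeds the critical rate. These results place no limit on the work of the decoder.

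Bocharova *et al.* [4] sought the joint gain at lower cost. They sort the messages into classes and decode one channel code per class by maximum likelihood. This leaves open how expensive those decoders must be.

For channel coding, terminated convolutional codes reach the optimal exponent with far fewer states than codewords [5], [6], and tail-biting codes allow further savings [7]. The classical converses concern convolutional codes [5], the distribution of computation in sequential decoding [8], [9], or trellis size as a function of minimum distance [10], [11]. Concatenated codes are decoded in polynomial time, but their known exponents are smaller [12], [13]. Recently, an algebraic counting algorithm has been used to list decode LDPC codes up to capacity in time $2^{o(n)}$ [14].

This paper finds the best exponent at complexity $2^{\kappa n}$, over all codes, for dynamic programs and for sequential decoders. For a symmetric channel the answer is, in the usual high-rate regime,

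$$
\min_{K\ge1}\ \max_{0\le\rho\le1}\ \Big\{\frac{E_0(\rho)+(K-1)\rho\kappa}{K}-tE_s\Big(\frac{\rho}{K}\Big)\Big\}.
\tag{1}
$$

The term $K=1$ is Gallager's exponent. The $K$-th term arises because the block can be cut into $K$ pieces at a price of $\kappa n$ bits per cut, and the noise may then concentrate on one piece. To our knowledge, no matching bounds of this kind were known, even for channel coding.

The converse combines three earlier ideas: trellis partitioning [10], the decomposition of monotone circuits [15], and change of measure [16]. The code combines the classes of [4] with the random trellis codes of [5], [6], and competition between classes is bounded as in [17]. The new ingredients are a codeword-dependent choice of cuts and a rate profile that meets all the resulting constraints at once.

We do not settle whether some polynomial-time decoder attains the joint exponent. Our converses apply to the stated families, and algorithms that rely on algebraic cancellation, such as that of [14], lie outside them.

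Section II defines the decoders and Section III states the tradeoff. Section IV treats a wider family, and Section V concludes. The main proofs are in the appendices.

## II. System Model and Decoders

A memoryless source $P$ on a finite alphabet $\mathcal V$, with full support and $H(P)>0$, emits a message $\mathbf v$ of length $k=tn$. Its codeword $\mathbf x(\mathbf v)\in\mathcal X^n$ is sent over a discrete memoryless channel $W$. The decoder outputs a message or declares an error. An exponent $E$ is achieved if the error probability is at most $2^{-nE+o(n)}$. Logarithms are binary, and $\mathbf x_A$ is the restriction of $\mathbf x$ to $A\subseteq[n]$.

A **dynamic program** is an acyclic circuit in which each gate has a real weight and a support $A\subseteq[n]$. There are three kinds of gate:

- An input gate carries a position $i$ and a letter of $\mathcal X$. Its support is $\{i\}$.
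- A sum gate has two children with disjoint supports. Its support is their union.
- A max gate has two children whose supports equal its own.

The output gate has support $[n]$. A *derivation* is a tree obtained from the output gate by following both children of each sum gate and one child of each max gate. It spells a word of $\mathcal X^n$, and its weight is the sum of the weights of its gates.

The score of a word $\mathbf x$ is the largest weight of a derivation of $\mathbf x$, plus $\sum_i q_i(x_i,y_i)$, where the $q_i$ are arbitrary real metrics. The decoder may only output a message whose codeword has the highest score, with ties between words broken lexicographically. The complexity $S$ is the number of gates.

This model covers the Viterbi algorithm in any coordinate order, decoding on cycle-free graphs, exact decoding of tail-biting trellises, and banks of such decoders. The circuit may also spell words that are not codewords.

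A **sequential decoder** of complexity $S$ forms, for each $i\le n$, a list of at most $S$ words of $\mathcal X^i$ as a function of $y_1,\dots,y_i$. It may only output a message whose codeword has every prefix on the corresponding list. The lists and the final decision are otherwise arbitrary. This covers the $M$-algorithm, list Viterbi decoding with an outer check, and sequential decoding without look-ahead [8] under a limit on computation.

For $\kappa>0$, let $E(\kappa)$ be the supremum of the exponents achieved with $S\le2^{\kappa n+o(n)}$. Our statements about $E(\kappa)$ hold for each of the two families.

## III. Error Exponent Analysis

We use the standard functions [18]

$$
e(R)=\min_{H(P')\ge R}D(P'\|P),\qquad E_0(\rho,Q)=\min_V\{D(V\|W|Q)+\rho I(Q,V)\},
$$

$$
E_r(R,Q)=\max_{0\le\rho\le1}\{E_0(\rho,Q)-\rho R\},\qquad E_{sp}(R,Q)=\inf_{I(Q,V)<R}D(V\|W|Q).
$$

We have $E_r\le E_{sp}$, with equality above the critical rate $R_{cr}(Q)$, the largest rate at which $\rho=1$ attains the maximum. Define

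$$
F_r(R,\kappa,Q)=\min_{K\ge1:\ (K-1)\kappa<R}\ \frac1K\,E_r\big(R-(K-1)\kappa,\,Q\big),
$$

where $K$ is an integer. Define $F_{sp}$ in the same way from $E_{sp}$. Let $\mathcal R=[tH(P),\,t\log|\mathcal V|]$.

**Theorem 1.** *There is a sequence of multi-class codes that achieves the exponent*

$$
\inf_{R\in\mathcal R}\Big\{te\Big(\frac Rt\Big)+\sup_QF_r(R,\kappa,Q)\Big\}
\tag{2}
$$

*with a decoder that is both a dynamic program and a sequential decoder of complexity $2^{\kappa n+o(n)}$.*

*Proof:* See Appendix A. ∎

**Theorem 2.** *Suppose that a sequence of codes achieves $E$ with dynamic programs or sequential decoders of complexity $2^{\kappa n+o(n)}$. Then for every $R\in\mathcal R$ there is a distribution $Q$ such that*

$$
E\le te\Big(\frac Rt\Big)+F_{sp}(R,\kappa,Q).
\tag{3}
$$

*Proof:* See Appendix B. ∎

The bounds differ only by the replacement of $E_r$ with $E_{sp}$. In particular, $F_r(R,\kappa,Q)=F_{sp}(R,\kappa,Q)$ whenever the minimum in $F_r$ is attained at a rate above $R_{cr}(Q)$.

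For $\kappa\ge t\log|\mathcal V|$ only $K=1$ remains, and we recover Csiszár's bounds [3]. At the other extreme, suppose that $\sup_QE_{sp}(r,Q)<\infty$ for some $r<tH(P)$. Taking $R=tH(P)$ and $K\approx(R-r)/\kappa$ in (3) gives $E(\kappa)=O(\kappa)$.

We call $W$ *regular* if it is symmetric in the sense of [2] and its Gallager function $E_0(\rho)$ is strictly concave. The uniform input then maximizes $E_0(\rho,Q)$ for every $\rho$, with maximum $E_0(\rho)$. Let $E_s(\rho)=(1+\rho)\log\sum_vP(v)^{1/(1+\rho)}$, so that $e(R)=\sup_{\rho\ge0}\{\rho R-E_s(\rho)\}$. Write $\Phi_K(\rho)$ for the expression in braces in (1).

**Corollary 1.** *For a regular channel, $E(\kappa)\ge\inf_K\max_{0\le\rho\le1}\Phi_K(\rho)$. Equality holds if the right-hand side is attained at a pair $(K,\rho)$ with $0<\rho<1$.*

*Proof:* For any $R$, $K$ and $\rho\in[0,1]$, add the inequalities

$$
te(R/t)\ge\tfrac\rho KR-tE_s(\rho/K),\qquad \tfrac1KE_r(r)\ge\tfrac1K\big(E_0(\rho)-\rho r\big),
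$$

where $r=R-(K-1)\kappa$ and the input is uniform. The right-hand sides sum to $\Phi_K(\rho)$, so Theorem 1 gives the lower bound.

At an optimal pair with $0<\rho<1$, choose $R=tE_s'(\rho/K)$. Then $\Phi_K'(\rho)=0$ gives $r=E_0'(\rho)$, which exceeds the critical rate. Both inequalities are now tight, and Theorem 2 gives the upper bound. ∎

The next result gives the exact price of optimality in channel coding, with no symmetry assumption.

**Corollary 2.** *Let $P$ be uniform and $R=t\log|\mathcal V|$. Suppose that $Q^*$ is the unique maximizer of $E_{sp}(R,\cdot)$, with value $E\in(0,\infty)$, and that $E_{sp}(R_2,Q^*)=2E$ for some $R_2>R_{cr}(Q^*)$. Then $E$ is achieved with complexity $2^{\kappa n+o(n)}$ if and only if $\kappa\ge R-R_2$.*

*Proof:* For $\kappa=R-R_2$, the convex function $K\mapsto E_r(R-(K-1)\kappa,Q^*)$ equals $E$ at $K=1$ and $2E$ at $K=2$. It is therefore at least $KE$ at every integer $K$, and Theorem 1 applies.

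Conversely, the term $K=1$ of (3) forces $Q=Q^*$. The term $K=2$ then fails for $\kappa<R-R_2$, because $E_{sp}$ is strictly decreasing where it is finite and positive. ∎

Constant-rate terminated codes [6] use the complexity exponent $E/\rho$, where $-\rho$ is the slope of $E_{sp}$ at $R$. By strict convexity, $R-R_2$ is smaller.

### A. Examples

For a binary symmetric channel with crossover probability $0.01$ and $R=0.8$, we have $E\approx0.0208$ and $R_2\approx0.748$. The least complexity exponent is thus about $0.052$. Constant-rate termination uses $0.062$, and the syndrome trellis uses $0.2$.

Next take a regular channel of capacity $C$, and vary $t$ so that $g=C-tH(P)\to0^+$. Let $\kappa=\theta g$ with $\theta>0$ fixed, and put $V_c=-E_0''(0)$ and $V_s=tE_s''(0)$.

For a constant $M$, we have $\Phi_K(\rho)\ge\frac\rho K[(K-1)\kappa-2M\rho]$ on $[0,1]$. Hence, for $K\ge2$,

$$
\max_\rho\Phi_K(\rho)\ge\min\{\kappa/4,\ (K-1)\kappa^2/(16M)\}.
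$$

So only boundedly many $K$ compete, and for those the optimal $\rho$ is positive and tends to zero. Corollary 1 and a Taylor expansion give

$$
E(\theta g)=(1+o(1))\,\frac{g^2}{2}\,\min_{K\ge1}\frac{(1+(K-1)\theta)^2}{V_s+KV_c}.
$$

To leading order, the full joint exponent is reached exactly when

$$
\theta\ge\sqrt{\frac{V_s+2V_c}{V_s+V_c}}-1.
$$

This threshold is $\sqrt2-1$ for a uniform source. As $\theta\to0$, the minimum behaves like $4\theta/V_c$ whatever $V_s$ is. At low complexity, the exponent is therefore governed by the channel alone.

## IV. Local Decoders

Some decoders revisit the channel output or search in several directions. They are not covered by Theorem 2, and they may do better than (3). Many of them still cannot reach the joint exponent at subexponential cost.

Fix $\alpha\in(0,1/2)$. A decoder is **$\alpha$-local** with complexity $S$ if the following holds. There are sets $A_1,\dots,A_m\subseteq[n]$ with $\alpha n\le|A_j|\le(1-\alpha)n$, and lists $\mathcal L_j(\mathbf y_{A_j})\subseteq\mathcal X^{A_j}$ of size at most $L$, with $mL\le S$. Whenever the decoder outputs $\mathbf v$, some $j$ satisfies $\mathbf x(\mathbf v)_{A_j}\in\mathcal L_j(\mathbf y_{A_j})$. No other restriction is placed on the decoder.

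Information-set decoding is of this kind, with one set per trial. So is wrap-around Viterbi decoding of a tail-biting code, with one list entry per pair of end states. So is concatenated decoding with long inner codes, if the outer decoder needs a fixed fraction of correct inner decisions.

**Theorem 3.** *Let $W$ be regular, and suppose that $E_J=\max_{0\le\rho\le1}\{E_0(\rho)-tE_s(\rho)\}$ is attained at $\rho^*\in(0,1)$. For every $\alpha$ there are $\kappa_0>0$ and $E'<E_J$ such that no sequence of codes achieves $E'$ with $\alpha$-local decoders of complexity $2^{\kappa_0n}$.*

*Proof:* See Appendix C. ∎

## V. Concluding Remarks

For dynamic programs and sequential decoders, the exponent and the complexity are tied by a single-letter formula, which is exact when the dominant rates exceed the critical rate. The multi-class architecture loses nothing in this tradeoff, provided that each class has a suitable rate profile.

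Below the critical rate our bounds inherit the gap between $E_r$ and $E_{sp}$. Theorem 3 also constrains the search for efficient optimal codes. A subexponential decoder that attains the joint exponent cannot always obtain a short list for a fixed fraction of the codeword from the outputs in those positions alone.

## Appendix A: Proof of Theorem 1

We first give two lemmas, then construct the code and bound its error probability.

### A. Input distributions and rate profiles

**Lemma 1.** *For every $\eta>0$ there is an integer $m$ with the following property. For every $Q$, there is a distribution $\tilde Q$ on $\mathcal X^m$ such that, for all $\rho\in[0,1]$,*

$$
g(\rho):=-\frac1m\log\sum_{\mathbf y}\Big(\sum_{\mathbf x}\tilde Q(\mathbf x)W^m(\mathbf y|\mathbf x)^{\frac1{1+\rho}}\Big)^{1+\rho}\ \ge\ E_0(\rho,Q)-\eta .
$$

*Proof:* Let $\tilde Q$ be uniform on the type class of an $m$-type $Q'$ nearest to $Q$. Minimizing first over $\pi_{\mathbf X|\mathbf Y}$ and then over $\pi_{\mathbf Y}$ shows that

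$$
mg(\rho)=\min_\pi\big\{D(\pi\|\tilde Q\times W^m)+\rho D(\pi\|\tilde Q\times\pi_{\mathbf Y})\big\}.
$$

Let $V$ be the channel from $X_T$ to $Y_T$ under the minimizer, with $T$ uniform on $[m]$. Note that $X_T\sim Q'$.

The first divergence is at least $mD(V\|W|Q')$, by the chain rule and convexity. The second equals $\log|\operatorname{supp}\tilde Q|-H(\mathbf X|\mathbf Y)$, which is at least $mI(Q',V)-|\mathcal X|\log(m+1)$. The claim follows because $E_0(\rho,Q)$ is uniformly continuous for $\rho\in[0,1]$. ∎

Let $R>0$, $G>0$ and $Q$ satisfy $F_r(R,\kappa,Q)>G+4\eta$. With $g$ from Lemma 1 and $\kappa'=\kappa+2\eta$, define

$$
f(\ell)=\max\Big\{0,\ \sup_{0<\rho\le1}\frac{\ell g(\rho)-G}{\rho}\Big\},\qquad a(s)=\min_{K\ge1}K\Big[\kappa'+f\Big(\frac sK\Big)\Big].
$$

The function $a$ will be the number of message bits, divided by $n$, that have entered the encoder by time $sn$.

**Lemma 2.** *The functions $f$ and $a$ are nondecreasing and $\log|\mathcal X|$-Lipschitz, and $a(0)=\kappa'$. Moreover, $a(s)\le\kappa'+f(s)$ and*

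$$
a(s')-a(s)\le\kappa'+f(s'-s)\quad(s\le s'),\qquad a(1)\ge R+\kappa'+2\eta .
\tag{4}
$$

*Proof:* Since $0\le g(\rho)\le\rho\log|\mathcal X|$, the function $f$ is convex, nondecreasing and $\log|\mathcal X|$-Lipschitz, with $f(0)=0$. The stated monotonicity and Lipschitz properties of $a$, and the value $a(0)$, follow. Taking $K=1$ gives $a(s)\le\kappa'+f(s)$.

By convexity,

$$
(K+K')f\Big(\frac{s+s'}{K+K'}\Big)\le Kf\Big(\frac sK\Big)+K'f\Big(\frac{s'}{K'}\Big).
$$

Thus $a$ is subadditive, which gives the first part of (4).

For the second part, fix $K$ and let $r=R-(K-1)\kappa$. If $r\le0$, then $K\ge2$ and $K\kappa'\ge R+\kappa'+2\eta$. If $r>0$, some $\rho\in(0,1]$ satisfies $E_0(\rho,Q)-\rho r>K(G+4\eta)$. Then

$$
Kf(1/K)\ge\frac{g(\rho)-KG}{\rho}\ge r+3\eta,
$$

and so $K[\kappa'+f(1/K)]\ge R+\kappa'+3\eta$. ∎

### B. The code

Fix $E>0$ and $\eta>0$ such that $E+4\eta$ is less than (2). The classes $\mathcal A_i$ are the type classes of the source. Let $P_i$ be the type of $\mathcal A_i$, and put

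$$
G_i=E-tD(P_i\|P),\qquad R_i=t\max\{H(P_i),H(P)\}.
$$

Then $P^k(\mathcal A_i)\le2^{-n(E-G_i)}$ and $|\mathcal A_i|\le2^{nR_i}$.

Classes with $G_i\le0$ are counted as errors. Their total probability is at most $2^{-nE+o(n)}$. For every other class, $e(R_i/t)\le D(P_i\|P)$, so some $Q_i$ satisfies $F_r(R_i,\kappa,Q_i)>G_i+4\eta$. We build an independent code for each such class, and drop the index $i$ for now.

Divide the block into $J=n/m$ sections, leaving fewer than $m$ positions idle if necessary. Set

$$
h=\lceil nR\rceil,\qquad \nu=\lceil n(\kappa'+\eta)\rceil,\qquad b_0=0,\qquad b_j=\lfloor na(j/J)\rfloor\quad(1\le j\le J).
$$

Index the messages of the class by bit strings $u_1,\dots,u_h$, and put $u_l=0$ for all other integers $l$. The $j$-th *window* is $(u_l:b_j-\nu<l\le b_j)$. For each $j$ and each value of the window, draw a label from $\tilde Q$, independently. The $j$-th section of the codeword is the label of its $j$-th window.

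By Lemma 2, for large $n$ we have $b_1\le\nu$, $b_j-b_{j-1}=O(1)$ for $j\ge2$, and $b_J-\nu\ge h$. These estimates are uniform over the classes. Hence every message bit lies in some window, and the last window is zero. The $M=2^h$ strings are the paths of a trellis with at most $2^\nu$ states per section and bounded degree after the first section.

Put $p_i=P^k(\mathcal A_i)/M_i$. The decoder maximizes $\log p_i+\log W^n(\mathbf y|\mathbf x)$ over all paths of all classes, by the Viterbi algorithm. Here $\log0$ is replaced by a sufficiently negative number. The recursion is a dynamic program, and its survivors form the lists of a sequential decoder. In both senses the complexity is at most $2^{(\kappa+3\eta)n+o(n)}$. We count ties as errors.

### C. Errors within a class

Suppose that $\mathbf u$ is sent and that $\mathbf u'\ne\mathbf u$ is at least as likely. The sections in which their windows differ form maximal intervals inside $[J-1]$. On at least one such interval $[j,j']$, the labels of $\mathbf u'$ are at least as likely as those of $\mathbf u$.

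The two strings agree on window $j'+1$, and also on window $j-1$ if $j>1$. The windows of $\mathbf u'$ on $[j,j']$ are therefore determined by its bits in positions $b_{j-1}<l\le b_{j'+1}-\nu$. Let $\ell=(j'-j+1)/J$. By Lemma 2, for large $n$ the number $\beta$ of these bits satisfies

$$
\beta\le n\big(f(\ell)-\eta/2\big).
$$

A competitor exists only if $\beta\ge1$. In that case $f(\ell)>0$, and some $\rho\in(0,1]$ satisfies $\rho\beta\le n(\ell g(\rho)-G)$.

On $[j,j']$, the labels of each competitor are independent of the transmitted ones. Gallager's bound [2, Th. 5.6.1], which needs only pairwise independence, shows that the probability of this event is at most

$$
2^{\rho\beta-n\ell g(\rho)}\le2^{-nG}.
$$

There are at most $n^2$ intervals. After weighting by $P^k(\mathcal A_i)$ and summing over the classes, these errors contribute at most $2^{-nE+o(n)}$.

### D. Errors between classes

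We follow [17]. The term $K=1$ of $F_r$ and Lemma 1 give $\rho_i\in[0,1]$ with $g_i(\rho_i)-\rho_iR_i>G_i$. Let $\mathbf X_i\sim\tilde Q_i^J$, and define

$$
\Gamma_i(\mathbf y)=M_i\,\mathbb E\Big[\big(p_iW^n(\mathbf y|\mathbf X_i)\big)^{\frac1{1+\rho_i}}\Big].
$$

Then

$$
T_i:=\sum_{\mathbf y}\Gamma_i(\mathbf y)^{1+\rho_i}=P^k(\mathcal A_i)\,M_i^{\rho_i}\,2^{-ng_i(\rho_i)}\le2\cdot2^{-nE}.
$$

Suppose that a codeword $\mathbf x$ of class $i$ is sent and $\mathbf y$ is received. By the union bound and Markov's inequality, some path of class $j\ne i$ scores at least as much with probability at most

$$
\Big(\Gamma_j(\mathbf y)\,\big(p_iW^n(\mathbf y|\mathbf x)\big)^{-\frac1{1+\rho_j}}\Big)^{\lambda}
$$

for any $\lambda\in[0,1]$. Choose $\lambda=\rho_i(1+\rho_j)/(1+\rho_i)$, which is at most one because $\rho_i\rho_j\le1$.

Now average over $\mathbf x$ and $\mathbf y$, multiply by $P^k(\mathcal A_i)=M_ip_i$, and apply Hölder's inequality. The contribution of the pair $(i,j)$ is at most

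$$
\sum_{\mathbf y}\Gamma_i(\mathbf y)\Gamma_j(\mathbf y)^\lambda\le T_i^{\frac1{1+\rho_i}}\,T_j^{\frac{\rho_i}{1+\rho_i}}\le2\cdot2^{-nE}.
$$

The number of pairs is polynomial in $n$, so some code in the ensemble has error probability at most $2^{-nE+o(n)}$. Letting $\eta\to0$ and $E$ increase to (2), slowly with $n$, proves the theorem. ∎

## Appendix B: Proof of Theorem 2

### A. Three lemmas

Fix $R\in\mathcal R$ and let $G=E-te(R/t)$. We may assume that $G>0$.

**Lemma 3.** *There is a set $\mathcal M$ of at least $2^{nR-o(n)}$ messages, each with conditional error probability at most $2^{-nG+o(n)}$. For large $n$, their codewords are distinct.*

*Proof:* Take types converging to a minimizer in $e(R/t)$. Their type classes have at least $2^{nR-o(n)}$ equiprobable members and probability $2^{-nte(R/t)+o(n)}$. Keep the better half of each class. Two messages with the same codeword cannot both have error probability below $1/2$. ∎

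Fix a channel $V$ for which every $d(x)=D(V(\cdot|x)\|W(\cdot|x))$ is finite. The *load* of $B\subseteq[n]$ under a codeword $\mathbf x$ is $\sum_{i\in B}d(x_i)$.

**Lemma 4.** *Fix $\gamma>0$. Suppose that $B$ has load at most $n(G-\gamma)+O(1)$ under the codeword of a message of $\mathcal M$. If the channel is $V$ on $B$ and $W$ elsewhere, that message is decoded correctly with probability $1-o(1)$, uniformly in the message and in $B$.*

*Proof:* Under the modified channel, the log-likelihood ratio with respect to $W^n$ has mean equal to the load and variance $O(n)$. By Chebyshev's inequality, it exceeds $n(G-\gamma/2)$ with probability $o(1)$. The rest of the error event has probability at most $2^{n(G-\gamma/2)}\,2^{-nG+o(n)}$. ∎

**Lemma 5.** *Let the codewords of $\mathcal M'\subseteq\mathcal M$ have type $Q_n$. Let $B_1,\dots,B_s$ be a partition of $[n]$, with $s$ bounded, whose sets have load at most $n(G-\gamma)+O(1)$ under each of these codewords. Suppose that, whenever a message of $\mathcal M'$ is decoded correctly, $\mathbf x_{B_j}$ lies in a list of size $L_j$ determined by the outputs on $B_1\cup\dots\cup B_j$. Then*

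$$
\log|\mathcal M'|\le\sum_j\log L_j+nI(Q_n,V)+o(n).
$$

*Proof:* Let $\mathbf X$ be uniform on the codewords of $\mathcal M'$. For a given $j$, use $V$ on $B_j$ and $W$ elsewhere, and put $B=B_1\cup\dots\cup B_{j-1}$. Given $\mathbf X_B$, the output $\mathbf Y_B$ is independent of $(\mathbf X_{B_j},\mathbf Y_{B_j})$. Lemma 4 and Fano's inequality give

$$
H(\mathbf X_{B_j}|\mathbf X_B)\le\log L_j+I(\mathbf X_{B_j};\mathbf Y_{B_j}|\mathbf X_B)+o(n)\le\log L_j+\sum_{i\in B_j}I(P_{X_i},V)+o(n).
$$

Sum over $j$ and use the concavity of $I(\cdot,V)$. ∎

### B. Cutting the block

Restrict $\mathcal M$ to codewords of its most frequent type $Q_n$. Pass to a subsequence on which $Q_n\to Q$. We show that (3) holds for this $Q$.

Suppose that it does not. Then there are $K$ and $V$ with

$$
I(Q,V)<R-(K-1)\kappa,\qquad D(V\|W|Q)<KG.
\tag{5}
$$

We may set $V(\cdot|x)=W(\cdot|x)$ wherever $Q(x)=0$, so that every $d(x)$ is finite. For some $\gamma>0$ and all large $n$, the total load of each codeword is at most $K\tau$, where $\tau=n(G-\gamma)$.

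In each family we will show that $R\le(K-1)\kappa+I(Q,V)$, which contradicts (5).

### C. Sequential decoders

Cut each codeword greedily into $K$ consecutive intervals, possibly empty, of load at most $\tau+O(1)$. At least a fraction $(n+1)^{-(K-1)}$ of $\mathcal M$ shares the same cuts. Call this subset $\mathcal M'$.

For $j<K$, the list held at the end of the $j$-th interval gives $L_j=S$. For $j=K$, the final decision gives $L_K=1$. Lemma 5 yields $R\le(K-1)\kappa+I(Q,V)$.

### D. Dynamic programs

For each codeword of $\mathcal M$, fix a derivation of largest weight. One exists because the message is sometimes decoded correctly. Give the input gate at position $i$ the load $d(x_i)$.

Repeat the following step for as long as possible. Choose a lowest sum gate whose remaining subtree has load greater than $\tau$, mark it, and detach its subtree. Each step removes load greater than $\tau$, so at most $K-1$ gates are marked.

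Deleting the marked gates from the derivation leaves at most $2K-1$ components, each of load at most $\tau$. Each component starts at a *top* gate, which is either the output gate or a child of a marked gate. It stops at input gates and at some marked gates, which we call its *holes*.

At least a fraction $(S+1)^{-(K-1)}$ of $\mathcal M$ shares the same set of marked gates. Call this subset $\mathcal M'$. Within a derivation, ancestry among sum gates is determined by inclusion of their supports. Hence all messages of $\mathcal M'$ have the same tops, the same holes, and the same partition of $[n]$ into the sets of positions read by the components.

Consider one component, reading the set $B$. For $\xi\in\mathcal X^B$, let $w_B(\xi)$ be the largest weight of a partial derivation that has this top, has these holes, and spells $\xi$. Put $w_B(\xi)=-\infty$ if there is none. The function $w_B$ is the same for all messages of $\mathcal M'$.

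Substituting any such partial derivation for the component gives a valid derivation, whose word changes only on $B$. This has two consequences. First, the component of our chosen derivation of $\mathbf x$ has weight exactly $w_B(\mathbf x_B)$. Second, if $\mathbf x$ is the word selected by the circuit, then $\mathbf x_B$ is the lexicographically first maximizer of

$$
w_B(\xi)+\sum_{i\in B}q_i(\xi_i,y_i).
$$

Otherwise the substitution would produce a word with a higher score, or with an equal score and an earlier lexicographic position.

Thus, upon correct decoding, $\mathbf x_B$ is a function of $\mathbf y_B$. Lemma 5 applies with every $L_j=1$, and gives

$$
\log|\mathcal M|\le(K-1)\log(S+1)+nI(Q_n,V)+o(n).
$$

Again $R\le(K-1)\kappa+I(Q,V)$. ∎

## Appendix C: Proof of Theorem 3

Put $r(\rho)=E_0'(\rho)$ and $\delta(\rho)=E_0(\rho)-\rho r(\rho)$. Both are continuous; $r$ is strictly decreasing and $\delta$ is strictly increasing. We use the usual tilted distributions

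$$
\mu_\rho(y)\propto\Big(\sum_xW(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho},\qquad V_\rho(y|x)\propto W(y|x)^{\frac1{1+\rho}}\mu_\rho(y)^{\frac\rho{1+\rho}}.
$$

For a symmetric channel they satisfy, for every $x$,

$$
D(V_\rho(\cdot|x)\|\mu_\rho)=r(\rho),\qquad D(V_\rho(\cdot|x)\|W(\cdot|x))=\delta(\rho).
$$

Let $R=r(\rho^*)=tE_s'(\rho^*)$, so that $E_J=te(R/t)+\delta(\rho^*)$. Choose $\rho_2>\rho^*$ with $(1-\alpha)\delta(\rho_2)<\delta(\rho^*)$. Write $r_i=r(\rho_i)$, and choose $\rho_1<\rho^*$ so close to $\rho^*$ that

$$
4s:=R-(1-\alpha)r_1-\alpha r_2>0.
$$

Finally, choose $G<\delta(\rho^*)$ larger than both $\delta(\rho_1)$ and $(1-\alpha)\delta(\rho_2)$. Set $E'=te(R/t)+G$.

By Hoeffding's inequality, there is $c>0$ such that, for every $A\subseteq[n]$ and every input $\xi\in\mathcal X^A$ to the channel $V_{\rho_1}$,

$$
\Pr\Big\{\sum_{i\in A}\log\frac{V_{\rho_1}(Y_i|\xi_i)}{\mu_{\rho_1}(Y_i)}>|A|r_1+sn\Big\}\le2^{-cn}.
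\tag{6}
$$

Fix $0<\kappa_0<\min\{c,s\}$. Suppose that $E'$ is achieved, and take $\mathcal M$ from Lemma 3.

Call $\xi\in\mathcal X^{A_j}$ *$j$-heavy* if, when sent over $V_{\rho_1}$, it belongs to $\mathcal L_j(\mathbf Y_{A_j})$ with probability at least $1/(2m)$. By Lemma 4 with $B=[n]$, every codeword of $\mathcal M$ has a $j$-heavy restriction for some $j$.

By (6), for large $n$ a $j$-heavy word belongs to the list with probability at least $2^{-|A_j|r_1-sn}/(4m)$ when the outputs are i.i.d. with law $\mu_{\rho_1}$. The list has at most $L$ entries, so the number of $j$-heavy words is at most

$$
4mL\,2^{|A_j|r_1+sn}.
$$

Now fix a restriction to $A_j$, and consider the messages of $\mathcal M$ that share it. Use $V_{\rho_2}$ on the complement of $A_j$ and $W$ on $A_j$. The load is at most $(1-\alpha)\delta(\rho_2)n$, so Lemma 4 applies. The outputs on $A_j$ carry no information about these messages, and $V_{\rho_2}$ has capacity at most $r_2$. By Fano's inequality, there are at most $2^{(n-|A_j|)r_2+o(n)}$ such messages.

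Sum over $j$ and over the $j$-heavy words, using $r_1>r_2$, $|A_j|\le(1-\alpha)n$ and $m^2L\le2^{2\kappa_0n}$. This gives

$$
|\mathcal M|\le2^{n(R-3s+2\kappa_0)+o(n)},
$$

which contradicts $|\mathcal M|\ge2^{nR-o(n)}$. ∎

## References

[1] C. E. Shannon, "A mathematical theory of communication," *Bell Syst. Tech. J.*, 1948.

[2] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[3] I. Csiszár, "Joint source-channel error exponent," *Probl. Control Inf. Theory*, 1980.

[4] I. E. Bocharova, A. Guillén i Fàbregas, B. D. Kudryashov, A. Martinez, A. Tauste Campo, and G. Vazquez-Vilar, "Multi-class source-channel coding," arXiv:1410.8714.

[5] A. J. Viterbi, "Error bounds for convolutional codes and an asymptotically optimum decoding algorithm," *IEEE Trans. Inf. Theory*, 1967.

[6] G. D. Forney, Jr., "Convolutional codes II: Maximum-likelihood decoding," *Inf. Control*, 1974.

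[7] B. D. Kudryashov, "Decoding of block codes obtained from convolutional codes," *Probl. Inf. Transm.*, 1990.

[8] I. M. Jacobs and E. R. Berlekamp, "A lower bound to the distribution of computation for sequential decoding," *IEEE Trans. Inf. Theory*, 1967.

[9] E. Arıkan and N. Merhav, "Joint source-channel coding and guessing with application to sequential decoding," *IEEE Trans. Inf. Theory*, 1998.

[10] A. Lafourcade and A. Vardy, "Lower bounds on trellis complexity of block codes," *IEEE Trans. Inf. Theory*, 1995.

[11] N. Kashyap, "Constraint complexity of realizations of linear codes on arbitrary graphs," *IEEE Trans. Inf. Theory*, 2009.

[12] G. D. Forney, Jr., *Concatenated Codes*. MIT Press, 1966.

[13] E. L. Blokh and V. V. Zyablov, *Linear Concatenated Codes*. Nauka, 1982.

[14] S. Silas, "List decoding binary LDPC codes up to capacity in subexponential time," arXiv:2612.45669.

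[15] M. Jerrum and M. Snir, "Some exact complexity results for straight-line computations over semirings," *J. ACM*, 1982.

[16] E. A. Haroutunian, "Bounds for the exponent of the probability of error for a semicontinuous memoryless channel," *Probl. Inf. Transm.*, 1968.

[17] A. Tauste Campo, G. Vazquez-Vilar, A. Guillén i Fàbregas, T. Koch, and A. Martinez, "A derivation of the source-channel error exponent using nonidentical product distributions," *IEEE Trans. Inf. Theory*, 2014.

[18] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.
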